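# The Generalised Complex Geometry of Sigma Models with More than Four Supersymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the generalised complex formulation of $(p,q)$ hermitian geometry to all $p$ and $q$, and solve it completely for $p>4$. These geometries have been thought to have trivial holonomy. We show that locally they are exactly the T-duals of flat space, in general non-abelian and deformed by a 2-cocycle, with respect to Euclidean motions that preserve a Clifford structure. Every simply connected one has $(p,p)$ supersymmetry. The complete simply connected ones are explicit geometries on $\mathbb R^d$, and they give non-flat examples for every $(p,q)$. The compact ones are flat and have no torsion.

## 1 Introduction

Extended supersymmetry of a two-dimensional sigma model requires complex structures on the target that are parallel for connections with closed skew torsion [2]. The $(2,2)$ and $(2,1)$ cases were described in generalised geometry by Gualtieri [3] and Cavalcanti [4]. Hull and Lindström [1,5] treated all $p,q\in\{1,2,4\}$ by means of half generalised complex structures. Recent work includes a heterotic version [6] and a study of three anticommuting generalised complex structures [7].

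The bound $p,q\le4$ follows from Schur's lemma if the holonomy is irreducible [8,9], and it also holds for non-abelian group manifolds [10]. It is stated in [1] that larger values require trivial holonomy. However, no de Rham theorem is available in the presence of torsion, so the reducible case does not follow from the irreducible one. (The $N=8$ models of [11] are one-dimensional and obey weaker conditions.)

Our aim is to determine all $(p,q)$ hermitian geometries with $p>4$, with no assumption on holonomy or isometries. The holonomy need not be trivial: for example, there is a complete non-flat $(8,8)$ geometry on $\mathbb R^{24}$. Nevertheless, every such geometry is locally T-dual to flat space and is fixed by finitely many constants. The local classification is given in section 7 and the global one in section 8.

The duality we use is that of [12,13], with the cocycle deformation of [14]. That duality preserves invariant complex structures is known [15], and the examples in section 3 rest on this idea. The main new step is the converse, in sections 4 to 7. It uses generalised geometry on a frame bundle, an idea of Poláček and Siegel [16] that also underlies generalised cosets [17].

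## 2 $(p,q)$ Hermitian Geometry

Let $(\mathcal M,g)$ be a connected Riemannian manifold of dimension $d$ with a closed 3-form $H$. Set
$$g(\nabla^\pm_XY,Z)=g(\nabla^0_XY,Z)\pm\tfrac12H(X,Y,Z),$$
where $\nabla^0$ is the Levi-Civita connection. For any $p,q\geq1$, a *$(p,q)$ hermitian geometry* has $p-1$ complex structures $J^a_+$ and $q-1$ complex structures $J_-^{a'}$ such that

1. each is integrable and orthogonal for $g$;
2. $\nabla^+J_+^a=0$ and $\nabla^-J_-^{a'}=0$;
3. distinct structures of the same chirality anticommute.

The Clifford relation 3 replaces the quaternion algebra of [1]. The vanishing of the mixed Nijenhuis tensors, which supersymmetry also requires, is a consequence (section 4). Reversing the sign of $H$ exchanges $p$ and $q$.

We use two standard facts [18]. First, an orthogonal almost complex structure $J$ that is parallel for $\nabla^+$ or $\nabla^-$ is integrable if and only if $H$ has no $(3,0)$ part, and $H$ is then determined by $g$ and $J$. Second, for any 3-form $H$, the curvatures $R^\pm(X,Y,Z,Z')=g(R^\pm(X,Y)Z,Z')$ satisfy
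$$R^+(X,Y,Z,Z')-R^-(Z,Z',X,Y)=\tfrac12\,dH(X,Y,Z,Z').\tag{2.1}$$

On $T\oplus T^*$ we take the pairing and Dorfman bracket
$$\langle X+\xi,Y+\eta\rangle=\tfrac12\big(\xi(Y)+\eta(X)\big),\qquad [\![X+\xi,Y+\eta]\!]=[X,Y]+\mathcal L_X\eta-i_Yd\xi+i_Yi_XH,$$
and write $\rho$ for the projection to $T$. The operator $[\![e,\cdot\,]\!]$ is a derivation of both the pairing and the bracket, and $[\![e,e]\!]=d\langle e,e\rangle$.

A *half generalised complex structure* is an orthogonal complex structure on $\mathbb T_\pm=\{X\pm gX\}$ whose $+i$ eigenbundle is involutive. It is proved in [1] that $\rho$ identifies these with the structures $J_\pm$ obeying conditions 1 and 2. This identification respects products. Hence, for all $p$ and $q$, a $(p,q)$ hermitian geometry is equivalent to a *$(p,q)$ generalised complex geometry*: $p-1$ anticommuting half generalised complex structures on $\mathbb T_+$ and $q-1$ on $\mathbb T_-$.

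Let $V$ be a Euclidean vector space, whose inner product we also call $g$. For $A\in V^*\otimes\mathfrak{so}(V)$ we write
$$(\operatorname{alt}A)(u,v,z)=\mathfrak S\,g(A_uv,z),$$
where $\mathfrak S$ is the cyclic sum. If every $A_u$ commutes with an orthogonal complex structure, then $\operatorname{alt}A$ has no $(3,0)$ part for it.

## 3 T-Duals of Flat Space

Let $\dim V=d$, and let $\mathfrak h\subset\mathfrak{so}(V)$ be a subalgebra of dimension $m$ with centre $\mathfrak z$. Write $V=V_0\oplus V_1$, where $V_0$ is the fixed subspace and $V_1=\mathfrak hV$. Choose a linear map $\tau:\mathfrak h\to V_0$ and a form $\beta\in\Lambda^2\mathfrak h^*$, both vanishing when an argument lies in $[\mathfrak h,\mathfrak h]$. At $(x,\xi)\in V\times\mathfrak h^*$ define
$$k_h=hx+\tau(h),\qquad G(h,h')=g(k_h,k_{h'}),\qquad B(h,h')=\beta(h,h')-\xi([h,h']),\qquad E=G+B.\tag{3.1}$$
The $k_h$ are Killing vectors of $V$, and $\xi$ is the Lagrange multiplier of the duality. Both $k$ and $B$ are cocycles:
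$$k_{[h,h']}=hk_{h'}-h'k_h,\qquad \mathfrak S\,B(h,[h',h''])=0.\tag{3.2}$$

The vector fields $\tilde k_h=(k_h,B(h,\cdot))$ generate a left action on $V\times\mathfrak h^*$. As $G\ge0$, the action is locally free exactly on the open set $U$ where $E$ is invertible. This set is not empty: for regular $\xi$, the equation $B(h,\cdot)=0$ confines $h$ to a Cartan subalgebra, and this acts freely at generic $x$. Let $\mathcal M$ be a local quotient of $U$ by the action. It has dimension $d$.

Define two connection forms $\mathcal A^\pm$ on $U\to\mathcal M$ by
$$E(\mathcal A^+,h)=g(k_h,dx)+d\xi(h),\qquad E(h,\mathcal A^-)=g(k_h,dx)-d\xi(h),\tag{3.3}$$
and put
$$e^\pm=dx-k_{\mathcal A^\pm},\qquad A=\mathcal A^+-\mathcal A^-,\qquad \mathcal F^\pm=d\mathcal A^\pm-\mathcal A^\pm\wedge\mathcal A^\pm .$$
These forms are horizontal and equivariant, and they satisfy
$$e^--e^+=k_A,\qquad de^\pm-\mathcal A^\pm\wedge e^\pm=-k_{\mathcal F^\pm}.\tag{3.4}$$

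The kernel of $\mathcal A^\pm$ is spanned by the fields $X^\pm_v=(v,\mp g(k_\cdot,v))$, for which
$$e^\pm(X_v^\pm)=v,\qquad [X_u^\pm,X_v^\pm]=(0,\mp2g(\cdot\,u,v)).$$
In particular $e^\pm$ are coframes on $\mathcal M$. Evaluating on these fields gives
$$E(\mathcal F^+(X,Y),h)=2g(he^+X,e^+Y),\qquad E(h,\mathcal F^-(X,Y))=2g(he^-X,e^-Y),\tag{3.5}$$
$$E(h,A)=-2g(k_h,e^+),\qquad E(A,h)=2g(k_h,e^-).\tag{3.6}$$

From (3.6), $g(k_h,e^++e^-)=B(A,h)$. It follows that $|e^-X|^2-|e^+X|^2=B(A_X,A_X)=0$. Using (3.2) and (3.4) we also find
$$\mathfrak S\,g(A_Xe^-Y,e^-Z)-\mathfrak S\,g(A_Xe^+Y,e^+Z)=\tfrac12\mathfrak S\,g\big(k_{[A_X,A_Y]},e^+Z+e^-Z\big)=\tfrac12\mathfrak S\,B(A_Z,[A_X,A_Y])=0.$$
The two coframes therefore define the same metric and the same 3-form:
$$ds^2=g(e^\pm,e^\pm),\qquad H(X,Y,Z)=\mathfrak S\,g(A_Xe^\pm Y,e^\pm Z).\tag{3.7}$$

Consider the metric connection given by $d-\mathcal A^\mp$ in the frame $e^\pm$. By (3.4) its torsion is $-k_{\mathcal F^\pm}\pm A\wedge e^\pm$. By (3.5) and (3.6),
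$$-g(k_{\mathcal F^\pm(X,Y)},e^\pm Z)=\pm g(A_Ze^\pm X,e^\pm Y).$$
The torsion is thus $\pm H$, and the connection is $\nabla^\pm$. Its curvature is $-\mathcal F^\mp$, so (3.5) gives
$$R^+(X,Y,Z,Z')=-\tfrac12E\big(\mathcal F^+(Z,Z'),\mathcal F^-(X,Y)\big)=R^-(Z,Z',X,Y).$$
Then $dH=0$ by (2.1).

The covectors $g(\cdot\,u,v)$ span $\mathfrak h^*$, so the values of $\mathcal F^\pm$ span $\mathfrak h$ at every point. Both connections therefore have holonomy algebra $\mathfrak h$. Their parallel orthogonal almost complex structures are those that are constant in the frame $e^\pm$ and commute with $\mathfrak h$. All of these are integrable, by (3.7). This gives the following construction.

> *Any two systems of $p-1$ and $q-1$ anticommuting orthogonal complex structures on $V$ that commute with $\mathfrak h$, taken in the frames $e^+$ and $e^-$ respectively, make (3.7) a $(p,q)$ hermitian geometry. If $\mathfrak h\neq0$, then $R^+$ and $R^-$ vanish nowhere.*

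## 4 Algebraic Structure

From now on $p\ge5$. Let $V$ be a tangent space, and let $\mathfrak g\subset\mathfrak{so}(V)$ be the commutant of the first four structures $J^a=J^a_+$.

The complex Clifford algebra on four generators is $\operatorname{End}S$, with $S=\mathbb C^4$. The ten complex structures $J^a$ and $J^aJ^b$ $(a<b)$ are skew and linearly independent. Since $\dim\mathfrak{so}(4)<10$, the form $\epsilon$ that the metric adjoint induces on $S$ is symplectic, and these ten elements are a basis of $\mathfrak{sp}(S)$. Thus
$$V_{\mathbb C}=S\otimes W,\qquad g=\epsilon\otimes\omega,\qquad \mathfrak g_{\mathbb C}=\mathfrak{sp}(W)\tag{4.1}$$
for a symplectic vector space $(W,\omega)$. The $(1,0)$ space of each $J^a$ is $S'\otimes W$, for a Lagrangian plane $S'\subset S$.

Under the $\mathfrak{su}(2)$ spanned by $J^a,J^b,J^aJ^b$, the 3-forms split into spin $\frac12$ and spin $\frac32$. The spin $\frac32$ part of $H$ is a collection of binary cubics. The absence of $(3,0)$ and $(0,3)$ parts for $J^a$ and $J^b$ says that these cubics vanish at four distinct points of $\mathbb{CP}^1$, so they are zero. Hence every complex structure in this $\mathfrak{su}(2)$ is integrable. This includes the vanishing of the mixed Nijenhuis tensors.

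Each of the ten basis elements, acting as a derivation, therefore squares to $-1$ on $H$, as it does on $S$. The basis is orthogonal, with equal norms, for the trace form. So the Casimir operator of $\mathfrak{sp}(S)$ has the same value on $H$ as on $S$.

Now $S^{\otimes3}$ consists of three copies of $S$, two of the $\mathbf{16}$ and one of the $\mathbf{20}$, with Casimirs in the ratio $5:15:21$. Hence $H$ lies in the three copies of $S$. These are given by the three ways of inserting $\epsilon$, which are linearly independent because $\dim S>2$. So there are unique tensors $\alpha_i$ with
$$H(s_1\otimes w_1,s_2\otimes w_2,s_3\otimes w_3)=\epsilon(s_2,s_3)\,\alpha_1+\epsilon(s_3,s_1)\,\alpha_2+\epsilon(s_1,s_2)\,\alpha_3,$$
where $\alpha_i$ depends linearly on $s_i,w_1,w_2,w_3$. Skew symmetry of $H$ makes the $\alpha_i$ cyclic images of one another, and makes $\alpha_1$ symmetric in $w_2,w_3$. By (4.1), this means the following.

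> *The map $\operatorname{alt}$ is injective on $V^*\otimes\mathfrak g$, and $H=\operatorname{alt}A$ for a unique $A\in V^*\otimes\mathfrak g$.*

Injectivity fails for two or three anticommuting structures.

## 5 Generalised Geometry of the Holonomy Bundle

Passing to the universal cover, assume that $\mathcal M$ is simply connected. Let $P$ be the bundle of frames obtained from a given frame by $\nabla^+$-parallel transport. Its structure algebra is the holonomy algebra $\mathfrak h\subset\mathfrak g$, of dimension $m$. Tensors on $\mathcal M$ are equivariant functions on $P$.

Let $\vartheta$ be the solder form, $h^\#$ the vertical field of $h\in\mathfrak h$, and $Y_v$ the horizontal field with $\vartheta(Y_v)=v$. Writing $T$ and $R$ for the torsion and curvature of $\nabla^+$, we have
$$[Y_u,Y_v]=-Y_{T(u,v)}-R(u,v)^\#,\qquad d\vartheta(Y_u,Y_v)=T(u,v).$$

We work on $TP\oplus T^*P$, with the bracket twisted by the pull-back of $H$. Put $v^\pm=Y_v\pm g(v,\vartheta)$. The $v^-$ span a negative definite bundle $\mathbb V_-$. Its orthogonal complement $\mathbb E$ has signature $(d+m,m)$. It is spanned by the $h^\#$, the $v^+$, and the 1-forms that vanish on horizontal vectors.

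For signs $\sigma_i$, the structure equations give
$$[\![h^\#,v^\pm]\!]=(hv)^\pm,\qquad \langle[\![u^{\sigma_1},v^{\sigma_2}]\!],y^{\sigma_3}\rangle=\tfrac12(1-\sigma_1-\sigma_2-\sigma_3)\,H(u,v,y).\tag{5.1}$$
Thus $[\![z^-,v^+]\!]$ is orthogonal to every $u^+$ and $h^\#$, and so
$$[\![z^-,v^+]\!]\equiv-R(z,v)^\#\pmod{\mathbb V_-}.\tag{5.2}$$

Apply the derivation $[\![z^-,\cdot\,]\!]$ to $\langle[\![u^+,v^+]\!],y^+\rangle=-H(u,v,y)$. The sections (5.2) are orthogonal to the other arguments, so they enter tensorially, and their $\mathbb V_-$ parts drop out by (5.1). The result is a known form of the Bianchi identity [19],
$$\nabla^+_zH=\operatorname{alt}R(z,\cdot).$$
Both $\nabla^+_zA$ and $R(z,\cdot)$ lie in $V^*\otimes\mathfrak g$, so they are equal by section 4. Let $A'$ be the orthogonal projection of $A$ to $V^*\otimes\mathfrak h$. Since $R$ takes values in $\mathfrak h$,
$$R(z,v)=(\nabla^+_zA')_v.\tag{5.3}$$

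Call a section $e$ of $\mathbb E$ *chiral* if $[\![e,\cdot\,]\!]$ preserves $\mathbb V_-$. The $h^\#$ are chiral by (5.1). By (5.2) and (5.3), so are the sections
$$\hat v=v^++(A'_v)^\#.$$

The space $\mathfrak d$ of chiral sections is closed under the bracket, by the derivation properties. For $e,e'\in\mathfrak d$,
$$Y_z\langle e,e'\rangle=\langle[\![z^-,e]\!],e'\rangle+\langle e,[\![z^-,e']\!]\rangle=0 .$$
Any two points of $P$ are joined by a horizontal curve, so $\langle e,e'\rangle$ is constant. Hence $\mathfrak d$ is a Lie algebra with an invariant form.

We have $[\![h^\#,\hat v]\!]=\widehat{hv}$, and therefore
$$\langle[\![\hat u,\hat v]\!],h^\#\rangle=g(hu,v).\tag{5.4}$$
As $\mathfrak h$ acts faithfully, the $h^\#$, the $\hat v$ and the $[\![\hat u,\hat v]\!]$ span $\mathbb E$ at every point. A chiral section is determined by its constant pairings with these. So evaluation identifies $\mathfrak d$ with each fibre of $\mathbb E$. Finally, (5.1) gives
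$$f(u,v,y):=\langle[\![\hat u,\hat v]\!],\hat y\rangle=\operatorname{alt}(A'-A)(u,v,y).$$

> *The chiral sections form a Lie algebra $\mathfrak d$ with an invariant form of signature $(d+m,m)$, acting transitively on $P$ through $\rho$. It contains $\mathfrak h$ as an isotropic subalgebra, with $\mathfrak h^\perp/\mathfrak h=V$. On an invariant complement of $\mathfrak h$ in $\mathfrak h^\perp$, its structure 3-form $f$ lies in $\operatorname{alt}(V^*\otimes\mathfrak g)$.*

The last property expresses the integrability of the four half generalised complex structures. It holds for every complement, since changing the complement changes $f$ by an element of $\operatorname{alt}(V^*\otimes\mathfrak h)$.

## 6 Integrability

We now show that these properties determine $\mathfrak d$.

The Killing form $\kappa$ of $\mathfrak d$ is negative definite on $\mathfrak h$, because $\kappa(h,h)=2\operatorname{tr}_{\mathfrak h}(\operatorname{ad}h)^2+\operatorname{tr}_Vh^2$. We identify $V$ with the $\kappa$-orthogonal complement of $\mathfrak h$ in $\mathfrak h^\perp$. The $\kappa$-orthogonal complement of $\mathfrak h$ in $V^\perp$ is isomorphic to $\mathfrak h^*$, so $\mathfrak d\cong\mathfrak h\oplus V\oplus\mathfrak h^*$ as an $\mathfrak h$-module. The closure $K$ of the group generated by $\exp\operatorname{ad}\mathfrak h$ is therefore compact.

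Split $V=V_0\oplus V_1$ as in section 3, and correspondingly $W=W_0\oplus W_1$. By (5.4),
$$\mathfrak d=\mathfrak h+V+[V_1,V_1].\tag{6.1}$$
Write $f=\operatorname{alt}\Gamma$ with $\Gamma\in V^*\otimes\mathfrak g$. By uniqueness, $\Gamma$ is $\mathfrak h$-invariant. From (4.1) and (5.4),
$$[u,v]\equiv\Gamma_uv-\Gamma_vu\pmod{\mathfrak h_{\mathbb C}}\qquad\text{for }u\in s\otimes W,\ v\in s'\otimes W,\ \epsilon(s,s')=0.\tag{6.2}$$

### 6.1 The invariant vectors

The centraliser $\mathfrak d^{\mathfrak h}$ has derived algebra contained in $(\mathfrak h^\perp)^{\mathfrak h}=\mathfrak z\oplus V_0$, and $\mathfrak z$ is central in it. Thus $V_0=(\mathfrak z\oplus V_0)/\mathfrak z$ is a Lie algebra with a positive definite invariant form. We claim that it is abelian. This is the group manifold bound of [10], and we include a proof.

Let $S'$ be a Lagrangian plane. By (6.2), $\mathfrak p=S'\otimes W_0$ is a subalgebra of $V_{0\mathbb C}$, and it equals its own orthogonal space. A non-zero semisimple subalgebra is conjugate to the complexification of a real one, so it cannot be isotropic. Hence $\mathfrak p$ is solvable. It lies in a Borel subalgebra $\mathfrak t_{\mathbb C}\oplus\mathfrak b_+$, with $\mathfrak t$ a maximal torus of $V_0$. Taking orthogonal spaces gives the form found by Samelson [20]:
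$$\mathfrak p=\mathfrak a\oplus\mathfrak b_+,\qquad \mathfrak a\oplus\bar{\mathfrak a}=\mathfrak t_{\mathbb C}.$$
In particular, no non-zero sum of roots vanishes on $\mathfrak a$.

For $\sigma\in\mathfrak{sp}(S)$, the 2-form $\Omega_\sigma=g(\sigma\cdot,\cdot)$ is preserved by every $\Gamma_u$. By (6.2) it is a cocycle on $\mathfrak p$.

Suppose that $V_0$ is not abelian, and let $e$ be a root vector for a highest root $\delta$. For $a,a'\in\mathfrak a$ and a root vector $y$ of a positive root $\gamma$, the cocycle identity reads
$$(\delta+\gamma)(a)\,\Omega_\sigma(e,y)=0,\qquad \delta(a)\,\Omega_\sigma(e,a')=\delta(a')\,\Omega_\sigma(e,a).$$
So the functionals $\Omega_\sigma(e,\cdot)$ on $\mathfrak p$ are all multiples of $\delta$.

On the other hand, write $e=s_1\otimes w_1+s_2\otimes w_2$, where $s_1,s_2$ is a basis of $S'$ and $w_1\ne0$. The matrix $\epsilon(\sigma s_i,s_j)$ is an arbitrary symmetric matrix. So these functionals include $(\omega(w_1,\cdot),0)$ and $(\omega(w_2,\cdot),\omega(w_1,\cdot))$ on $W_0\oplus W_0$, which are independent. This contradiction proves the claim. Consequently
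$$[V_0,V_0]\subset\mathfrak z,\qquad \mathfrak d^{\mathfrak h}\text{ is solvable}.\tag{6.3}$$

For $v\in V_{0\mathbb C}$, let $b_v$ be the skew operator that $\operatorname{ad}v$ induces on $V_{\mathbb C}$. Fix one of the $J^a$ and take $v$ of type $(1,0)$. By (6.2), $b_v$ preserves $V^{1,0}$. Let $b':V^{0,1}\to V^{1,0}$ be its off-diagonal block.

The hermitian adjoint of $b_v$ is $b_v^\dagger=-b_{\bar v}$, so $[b_v,b_v^\dagger]\in\mathfrak h_{\mathbb C}$ by (6.3). The trace of this commutator on $V^{1,0}$ is $\|b'\|^2$. But elements of $\mathfrak{sp}(W)$ are traceless on $V^{1,0}=S'\otimes W$, so $b'=0$. Thus $b_v$ and $b_{\bar v}$ commute with $J^a$. As this holds for each $a$, we have $b_v\in\mathfrak g_{\mathbb C}$ for all $v\in V_{0\mathbb C}$.

Given $s\neq0$, choose $s',s''$ that are $\epsilon$-orthogonal to $s$ and have $\epsilon(s',s'')=1$. Take $u=s\otimes w$, $u'=s'\otimes w'$ and $v=s''\otimes w_0$, with $w_0\in W_0$. Then
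$$0=g(b_vu,u')=g(\Gamma_uu'-\Gamma_{u'}u,v)=\omega(\Gamma_uw',w_0).$$
Since $w'$ is arbitrary and such $u$ span $V_{\mathbb C}$,
$$\Gamma_uW_0=0\quad\text{for all }u.\tag{6.4}$$

### 6.2 The isotropic subalgebras

For $s\ne0$, (6.2) shows that $\mathfrak l_s=\mathfrak h_{\mathbb C}\oplus(s\otimes W)$ is a subalgebra. Choose $s'$ independent of $s$ with $\epsilon(s,s')=0$. Then $\mathfrak l_s$ acts on $(\mathfrak l_s\oplus s'\otimes W)/\mathfrak l_s\cong W$ by the representation
$$\lambda(h+s\otimes w)=h+\Gamma_{s\otimes w}.$$
By (6.2), the map $c(h+s\otimes w)=w$ is a cocycle for $\lambda$. So $y\cdot w=\lambda(y)w+c(y)$ is a $K$-equivariant affine action of $\mathfrak l_s$ on $W$.

A compact group of automorphisms of a Lie algebra preserves some Levi subalgebra [21]. Let $\Sigma\subset\mathfrak l_s$ be one that is preserved by $K$. By Whitehead's lemma, $\Sigma$ has a fixed point in $W$. Averaging over $K$ gives a fixed point $w_0\in W_0$. By (6.4) we have $\lambda(\Sigma)w_0=0$, so $c(\Sigma)=0$ and $\Sigma\subset\mathfrak h_{\mathbb C}$. Therefore
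$$\mathfrak l_s=\mathfrak h_{\mathbb C}+\operatorname{rad}\mathfrak l_s.$$

The ideal $\mathfrak m_s=[\mathfrak l_s,\operatorname{rad}\mathfrak l_s]$ acts as zero on every finite-dimensional irreducible $\mathfrak l_s$-module. It therefore acts nilpotently on $\mathfrak d_{\mathbb C}$ and is $\kappa$-orthogonal to $\mathfrak h$, so it lies in $s\otimes W$. It contains $[\mathfrak h,\operatorname{rad}\mathfrak l_s]$, which projects onto $s\otimes W_1$. Hence
$$s\otimes W_1\subset\mathfrak m_s.\tag{6.5}$$

### 6.3 The nilradical

Let $\pi:\mathfrak d_{\mathbb C}\to\mathfrak s$ be the quotient by the radical. The subalgebra $\mathfrak s^{\mathfrak h}$ is the fixed algebra of the compact group $K$, so it is reductive in $\mathfrak s$. It is the image of $\mathfrak d_{\mathbb C}^{\mathfrak h}$, so it is solvable by (6.3). It is therefore abelian and consists of semisimple elements.

We use the theorem of Borel and Tits [22]. If $\mathfrak m$ is a subalgebra of nilpotent elements in a complex semisimple Lie algebra, there is a parabolic subalgebra $\mathfrak q$ that contains the normaliser of $\mathfrak m$ and whose nilradical $\mathfrak q^+$ contains $\mathfrak m$. Applied to $\pi(\mathfrak m_s)$, this gives $\mathfrak q_s\supset\pi(\mathfrak h)$.

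The algebra $\mathfrak q_s$ is the sum of the non-negative eigenspaces of some $\operatorname{ad}t$, and $t$ may be replaced by any element of $t+\mathfrak q_s^+$. This affine space is $K$-invariant, so by averaging we may take $t\in\mathfrak s^{\mathfrak h}$. Thus $\mathfrak q_s$ contains $\mathfrak s^{\mathfrak h}$ and is a sum of weight spaces of $\mathfrak s^{\mathfrak h}$. Only finitely many parabolics $\mathfrak q_s$ can therefore occur.

By (6.5), $S$ is the union of the finitely many linear subspaces $\{s:\pi(s\otimes W_1)\subset\mathfrak q^+\}$. One of them must be all of $S$. The corresponding $\mathfrak q$ has $\pi(V_1)\subset\mathfrak q^+$, and it also contains $\pi(V_0)$ and $\pi(\mathfrak h)$. By (6.1), $\mathfrak q=\mathfrak s$. Then $\mathfrak q^+=0$, and so $V_1\subset\operatorname{rad}\mathfrak d$.

Let $\mathfrak n$ be the largest nilpotent ideal of $\mathfrak d$. We now have $V_1=[\mathfrak h,V_1]\subset[\mathfrak d,\operatorname{rad}\mathfrak d]\subset\mathfrak n$. By (6.1) and (6.3), $[\mathfrak d,\mathfrak d]\subset\mathfrak h+\mathfrak n$. Also $\mathfrak h\cap\mathfrak n=0$, since $\mathfrak n\subset\ker\kappa$.

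The ideal $\mathfrak n^\perp$ commutes with $\mathfrak n$. Write an element of $[\mathfrak d,\mathfrak n^\perp]$ as $h+n$, with $h\in\mathfrak h$ and $n\in\mathfrak n$. Then $h$ acts on $\mathfrak n$ as the nilpotent operator $-\operatorname{ad}n$. Its action on $V_1\subset\mathfrak n$ is skew and faithful, so $h=0$. Thus $[\mathfrak d,\mathfrak n^\perp]\subset\mathfrak n\cap\mathfrak n^\perp$, which is central in $\mathfrak n^\perp$. So $\mathfrak n^\perp$ is a nilpotent ideal, and $\mathfrak n^\perp\subset\mathfrak n$.

It follows that $\mathfrak n^\perp$ is isotropic, of dimension $\operatorname{codim}\mathfrak n\ge m$. The signature $(d+m,m)$ forces equality. Hence
$$\mathfrak d=\mathfrak h\oplus\mathfrak n,\qquad \mathfrak n=V\oplus\mathfrak n^\perp,\qquad \mathfrak n^\perp\cong\mathfrak h^*.$$
The nilpotent algebra $\mathfrak n/\mathfrak n^\perp$ has a positive definite invariant form, so it is abelian. With (5.4), this determines all the brackets.

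> *The algebra $\mathfrak d$ is $\mathfrak h\ltimes\mathfrak n$, where $\mathfrak n=V\oplus\mathfrak h^*$, the subspace $\mathfrak h^*$ is central in $\mathfrak n$, and*
> $$[u,v]=g(\cdot\,u,v)\in\mathfrak h^*,\qquad \langle h+v+\zeta,h+v+\zeta\rangle=g(v,v)+2\zeta(h).\tag{6.6}$$

This is the double extension of the abelian algebra $V$ by $\mathfrak h$, in the sense of Medina and Revoy [23].

## 7 $(p,q)$ Generalised Complex Geometry for $p>4$

It remains to recover the geometry from the action of $\mathfrak d$. We first show that $\rho(\mathfrak n)=TP$.

Let $\alpha$ be a covector that annihilates $\rho(\mathfrak n)$ at some point. Decompose it along $\mathbb E\oplus\mathbb V_-$. Its $\mathbb E$ component lies in $\mathfrak n^\perp$ and so is null. As $\alpha$ is null and $\mathbb V_-$ is definite, the $\mathbb V_-$ component is zero. Hence $\alpha$ vanishes on horizontal vectors, and so $\rho(\mathfrak n)$ contains the horizontal distribution.

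The distribution $\rho(\mathfrak n)$ is involutive. It has constant rank, because $\mathfrak n$ is an ideal in a transitive algebra. Since horizontal curves connect $P$, it has a single leaf, as required.

Fix a point of $P$ and let $\mathfrak l\subset\mathfrak d$ be its isotropy algebra. Its elements are covectors at that point, so $\mathfrak l$ is isotropic. As $\dim\mathfrak n=\dim P$, it is complementary to $\mathfrak n$. We can therefore write
$$\mathfrak l=\{\,h+k_h-\tfrac12E(h,\cdot):h\in\mathfrak h\,\}\tag{7.1}$$
for some linear map $k:\mathfrak h\to V$ and bilinear form $E$. Isotropy says that $E=G+B$, with $G(h,h')=g(k_h,k_{h'})$ and $B$ skew. Since $\rho$ is injective on $\mathfrak h\oplus V$, the form $E$ is invertible.

Closure of $\mathfrak l$ modulo $\mathfrak h^*$ is the first equation in (3.2). Given this, for elements $l,l',l''\in\mathfrak l$ lying over $h,h',h''$,
$$0=\langle[l,l'],l''\rangle=\mathfrak S\,g(hk_{h'},k_{h''})-\tfrac12\mathfrak S\,E(h,[h',h''])=-\tfrac12\mathfrak S\,B(h,[h',h'']).$$
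This is the second equation in (3.2).

The algebra $\mathfrak h$ is reductive and $V$ is completely reducible, so
$$H^1(\mathfrak h,V)=\operatorname{Hom}(\mathfrak z,V_0),\qquad H^2(\mathfrak h,\mathbb R)=\Lambda^2\mathfrak z^*.$$
The cocycles $k$ and $B$ therefore have the form (3.1), for some $\tau$, $\beta$ and some point $(x,\xi)\in U$.

On the space $V\times\mathfrak h^*$ of section 3, the vector fields
$$\rho(h)=-\tilde k_h,\qquad \rho(v)=X_v^+,\qquad \rho(\zeta)=(0,-2\zeta)\tag{7.2}$$
satisfy the relations (6.6). They define a transitive action of $\mathfrak d$ whose isotropy algebra at $(x,\xi)$ is exactly (7.1). Two transitive actions of a Lie algebra with the same isotropy are locally isomorphic, so $P$ is locally isomorphic to $U$.

This isomorphism preserves $\mathfrak h$-orbits and so descends to the quotients. On both sides, $\rho(v)$ projects to the tangent vector with frame components $v$. The induced map therefore preserves $g$ and the $J_+^a$, and hence also $H$. The structures $J_-^{a'}$ are then among those listed in section 3.

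The data can also be read off from the geometry. The tensor $A$ of section 3 is the unique one of section 4. The connection $\nabla^+-A$ has curvature $-\mathcal F^+$, which determines $E$ by (3.5). Then $A$ determines $k$ by (3.6). We have proved our main result.

> **Local classification.** *Let $p\ge5$ and $q\ge1$. Every $(p,q)$ hermitian geometry, or equivalently every $(p,q)$ generalised complex geometry, is isomorphic near each point to a T-dual (3.7) of flat space. Here $\mathfrak h$ is the holonomy algebra of $\nabla^+$, and the complex structures are constant in the frames $e^\pm$ and commute with $\mathfrak h$. Conversely, every such T-dual is a $(p,q)$ hermitian geometry.*
>
> *The germ of $(g,H,J_+^a)$ at a point determines, and is determined by, the triple $(\mathfrak h,k,B)$, up to isometries of $V$ commuting with the $J_+^a$.*

In the local models, the curvature operators of $\nabla^-$ span a parallel subbundle with fibre $\mathfrak h$. By the Ambrose–Singer theorem, $\nabla^-$ has holonomy algebra $\mathfrak h$ on all of $\mathcal M$. Together with section 3, this gives the following.

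> *If $p\ge5$ and $\mathcal M$ is simply connected, the half generalised complex structures of either chirality correspond bijectively to the $\mathfrak h$-invariant orthogonal complex structures on $V$. In particular, $(p,1)$ supersymmetry implies $(p,p)$ supersymmetry.*

## 8 Complete and Compact Geometries

Suppose that the map
$$h\mapsto(\tau(h),\beta(h,\cdot))\tag{8.1}$$
is injective. Then $\mathfrak h$ is abelian, and $\mathbb R^m$ acts freely by translations on $V_0\times\mathfrak h^*$. So $U=V\times\mathfrak h^*$, and its quotient $\mathcal M_0$ is diffeomorphic to $\mathbb R^d$.

The $\mathcal A^+$-horizontal lift of a curve $\gamma$ in $\mathcal M_0$ satisfies $|\dot x|=|\dot\gamma|$ and $\dot\xi(h)=-g(k_h,\dot x)$. If $\gamma$ has finite length, the lift converges. Hence $\mathcal M_0$ is complete.

Conversely, let $\mathcal M$ be complete and simply connected, with $p\ge5$. The fields $\rho(v)$ on $P$ are the standard horizontal fields of a metric connection, so they are complete, and they generate $\rho(\mathfrak n)$. A finite-dimensional Lie algebra generated by complete vector fields integrates to a group action [24]. So the simply connected group of $\mathfrak n$ acts transitively on $P$. It acts simply transitively on $V\times\mathfrak h^*$ by (7.2).

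The local isomorphism of section 7 therefore extends to a covering $\varphi:V\times\mathfrak h^*\to P$ that intertwines the actions of $\mathfrak n$. The field $\varphi^*h^\#+\tilde k_h$ commutes with $\rho(\mathfrak n)$ and vanishes on an open set, so it vanishes everywhere. For $h\ne0$ the field $h^\#$ has no zeros, and evaluating at $(0,0)$ shows that (8.1) is injective. Then $\varphi$ descends to a local isomorphism $\mathcal M_0\to\mathcal M$. This is a covering because $\mathcal M_0$ is complete, and so it is an isomorphism.

Finally, consider the function
$$\operatorname{tr}E=\sum_i|k_{h_i}|^2,$$
where the $h_i$ are orthonormal for the trace form of $\mathfrak{so}(V)$. By section 7 it is determined by the geometry, so it is defined on $\mathcal M$ even if $\mathcal M$ is not simply connected. If $\mathfrak h\neq0$, it is non-constant on every open set and is unbounded on $\mathcal M_0$.

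> **Global classification.** *For $p\ge5$, the complete simply connected $(p,q)$ hermitian geometries are exactly the T-duals $\mathcal M_0\cong\mathbb R^d$ for which (8.1) is injective. Their holonomy is abelian. A compact or locally homogeneous $(p,q)$ hermitian geometry with $p\ge5$ is flat and has $H=0$.*

For an explicit example, let $\Delta\cong\mathbb R^n$ be an irreducible Clifford module for $\max(p,q)-1$ generators. Take $V_1=\Delta\oplus\Delta$ and $V_0=\Delta$. Let $\mathfrak h$ be spanned by $h(y_1,y_2)=(-y_2,y_1)$, and let $\tau(h)$ be a unit vector. Put $\alpha=y_1\cdot dy_2-y_2\cdot dy_1$. On the slice orthogonal to $\tau(h)$ we have $\mathcal A^\pm=(\alpha\pm d\xi)/(1+|y|^2)$, and (3.7) becomes
$$ds^2=|dy|^2+|dz|^2+\frac{d\xi^2-\alpha^2}{1+|y|^2},\qquad H=d\xi\wedge d\Big(\frac{\alpha}{1+|y|^2}\Big),\tag{8.2}$$
with $y\in\mathbb R^{2n}$ and $z\in\mathbb R^{n-1}$.

This is a complete $(p,q)$ hermitian geometry on $\mathbb R^{3n}$, and both connections have holonomy $U(1)$. Backgrounds of this form are familiar as Melvin and TsT deformations of flat space [25]. For $n=8$ it has $(8,8)$ supersymmetry.

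## 9 Discussion

The holonomy statement of [1] for $p>4$ holds for compact or locally homogeneous targets, but not in general. Locally, the holonomy algebra can be any subalgebra of the skew commutant of the Clifford algebra. Completeness forces it to be abelian.

The classification also gives the smallest dimensions in which curvature can occur. Let $p\ge\max(5,q)$, and let $n$ be the dimension of an irreducible real module for $p-1$ generators. Its commutant is $\mathbb R$ if $p\equiv0,1,7\pmod 8$, and is $\mathbb C$ or $\mathbb H$ otherwise. A non-flat geometry needs $\mathfrak h\ne0$. A complete one needs, in addition, $V_0\neq0$ or an abelian $\mathfrak h$ of dimension at least two. The resulting bounds are attained by taking $\mathfrak h$ one-dimensional.

| | least non-flat dimension | least complete non-flat dimension |
|---|---|---|
| $p\equiv0,1,7 \pmod 8$ | $2n$ | $3n$ |
| other $p\geq5$ | $n$ | $2n$ |

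Thus non-flat $(6,6)$ geometries first occur in dimension 8. Non-flat $(8,8)$ geometries first occur in dimension 16, and (8.2) has the least possible dimension for a complete one.

The threshold $p=5$ is sharp. K3 surfaces and $S^3\times S^1$ are compact non-flat $(4,4)$ geometries, and local hyperkähler metrics depend on arbitrary functions. Our proof uses both $dH=0$ and the positivity of $g$. We have not classified the geometries that arise when either condition is dropped.

## References

[1] C. Hull and U. Lindström, "The generalised complex geometry of $(p,q)$ hermitian geometries", arXiv:1810.06489.

[2] S. J. Gates, C. M. Hull and M. Roček, Nucl. Phys. B **248** (1984) 157.

[3] M. Gualtieri, "Generalized complex geometry", math/0401221.

[4] G. R. Cavalcanti, "Hodge theory and deformations of SKT manifolds", arXiv:1203.0493.

[5] C. Hull and U. Lindström, "Strong Kähler with torsion as generalised geometry", arXiv:1904.03412.

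[6] S. Sasaki and K. Shiozawa, "Gauge-dressed complex geometry and T-duality in heterotic string theories", arXiv:2605.11945.

[7] G. Ren, K. Tang and Q. Wu, "Rank-3 generalized Clifford manifold and its twistor space", arXiv:2603.09543.

[8] L. Alvarez-Gaumé and D. Z. Freedman, Commun. Math. Phys. **80** (1981) 443.

[9] C. M. Hull, "The geometry of supersymmetric quantum mechanics", hep-th/9910028, section 5.1.

[10] P. Spindel, A. Sevrin, W. Troost and A. Van Proeyen, Nucl. Phys. B **308** (1988) 662.

[11] G. W. Gibbons, G. Papadopoulos and K. S. Stelle, "HKT and OKT geometries on soliton black hole moduli spaces", hep-th/9706207.

[12] T. H. Buscher, Phys. Lett. B **194** (1987) 59.

[13] X. de la Ossa and F. Quevedo, "Duality symmetries from non-abelian isometries in string theory", hep-th/9210021.

[14] B. Hoare and A. A. Tseytlin, arXiv:1609.02550; R. Borsato and L. Wulff, arXiv:1706.10169.

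[15] S. F. Hassan, "O(d,d;R) deformations of complex structures and extended worldsheet supersymmetry", hep-th/9408060; I. Bakas and K. Sfetsos, "T-duality and world-sheet supersymmetry", hep-th/9502065.

[16] M. Poláček and W. Siegel, "Natural curvature for manifest T-duality", arXiv:1308.6350; see also F. Hassler, O. Hulík and D. Osten, arXiv:2409.00176.

[17] S. Demulder, F. Hassler, G. Piccinini and D. C. Thompson, "Generalised cosets", arXiv:1912.11036.

[18] J.-M. Bismut, Math. Ann. **284** (1989) 681; T. Friedrich and S. Ivanov, Asian J. Math. **6** (2002) 303.

[19] S. Ivanov and N. Stanchev, "The Riemannian Bianchi identities of metric connections with skew torsion and generalized Ricci solitons", Results Math. **79** (2024).

[20] H. Samelson, Portugal. Math. **12** (1953) 129; H. Pittie, Proc. Indian Acad. Sci. Math. Sci. **98** (1988) 117.

[21] G. D. Mostow, Amer. J. Math. **78** (1956) 200.

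[22] A. Borel and J. Tits, Invent. Math. **12** (1971) 95; N. Bourbaki, *Lie Groups and Lie Algebras*, Ch. VIII, §10.

[23] A. Medina and P. Revoy, Ann. Sci. École Norm. Sup. **18** (1985) 553.

[24] R. S. Palais, Mem. Amer. Math. Soc. **22** (1957).

[25] J. G. Russo and A. A. Tseytlin, hep-th/9508068; O. Lunin and J. Maldacena, hep-th/0502086.
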